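# The algebraic and geometric classification of Gorenstein Zinbiel algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the variety of complex $n$-dimensional Zinbiel algebras for arbitrary $n$. We describe an open subset of it by Artinian Gorenstein algebras with an invertible derivation. In particular, we prove that the variety has at least $n^{n/2-o(n)}$ rigid algebras and that these varieties satisfy Murphy's law. For every $n$, we also list the algebras and the irreducible components of this open subset with at most two generators.

## Introduction

The $n$-dimensional algebras satisfying given identities form an affine variety. Their algebraic classification asks for the isomorphism classes, and their geometric classification asks for the irreducible components and the rigid algebras. This program goes back to Gabriel [9] for associative algebras, and was pursued by Grunewald and O'Halloran [10] for nilpotent Lie algebras. See [13] for a survey.

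A *Zinbiel algebra*, introduced by Loday [18], is an algebra satisfying
$$(x\cdot y)\cdot z=x\cdot(y\cdot z+z\cdot y).$$
Dzhumadil'daev and Tulenbaev proved that finite-dimensional complex Zinbiel algebras are nilpotent [6]. The variety $\mathfrak{Z}_n$ of $n$-dimensional Zinbiel algebras was described for $n=4$ in [14]. Alvarez, Fehlberg Júnior and Kaygorodov [4] treated $n=5$, where they found $16$ components and $11$ rigid algebras. In arbitrary dimension, there are classifications of null-filiform, filiform and related algebras [1, 2, 5], and the components of the $2$-step nilpotent subvariety are known [11]. We know of no earlier result on the growth of the number of rigid algebras in $\mathfrak Z_n$, or on the possible singularities.

Our method uses commutative algebra in place of central extensions. The product $xy=x\cdot y+y\cdot x$ makes a Zinbiel algebra $A$ into a commutative associative algebra $A^+$. We call $A$ *Gorenstein* if both $\{a:a\cdot A=0\}$ and $\operatorname{Ann}A^+$ are one-dimensional. These algebras form an open subset of $\mathfrak Z_n$.

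A *Gorenstein pair* $(C,\delta)$ consists of a nilpotent commutative associative algebra $C$ with one-dimensional annihilator and an invertible derivation $\delta$ of $C$. It defines a Zinbiel algebra $Z(C,\delta)$ by
$$x\cdot y=\delta^{-1}\big(\delta(x)\,y\big).$$
This is an instance of Aguiar's construction from Rota–Baxter operators [3], and is parallel to the construction of affine structures from invertible derivations of Lie algebras [19]. The description of Zinbiel algebras by derivations with values in a module appears in [17]. Our starting point is that, in the Gorenstein case, this module is forced to be $C$ itself.

**Theorem A.** *The Gorenstein Zinbiel algebras are exactly the algebras $Z(C,\delta)$. The pair is unique up to isomorphism and multiplication of $\delta$ by a unit of $\mathbb C\oplus C$. The algebras with at most two generators are listed in Section 1.3.*

This correspondence also controls degenerations. It reduces local questions about $\mathfrak Z_n$ to questions about *graded* Gorenstein algebras, where we are free to choose the grading. Following Vakil [20], a collection of moduli spaces satisfies *Murphy's law* if every singularity occurs on it up to smooth equivalence. Results of this kind for Hilbert schemes of points are due to Erman [8] and Jelisiejew [12]. Like [8, 20], we use Mnëv's universality theorem, in the form proved in [16].

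**Theorem B.** *The variety $\mathfrak Z_n$ has at least $n^{n/2-o(n)}$ rigid algebras. Every singularity of a variety defined over $\mathbb Q$ occurs on some $\mathfrak Z_n$. For every $n$, the components whose general algebra is Gorenstein with at most two generators are those listed in Section 2.3.*

We do not list all components of $\mathfrak Z_n$, and Murphy's law indicates that no simple description of the whole variety should be expected. The exact order of growth of the number of components remains open. Bézout's theorem bounds that number by $2^{n^3}$.

## 1. The algebraic classification of Gorenstein Zinbiel algebras

### 1.1. Method of classification

Algebras are complex, and Zinbiel algebras are nonzero and finite-dimensional. Zinbiel products carry a dot, and commutative products do not. In a Zinbiel algebra $A$ we have
$$(xy)z=x\cdot(yz)+y\cdot(xz)+z\cdot(xy).$$
The right side is symmetric in $x,y,z$, so $A^+$ is associative. It is nilpotent because $A$ is.

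If $C$ is a nilpotent commutative associative algebra, then $R=\mathbb C\oplus C$ is local with maximal ideal $C$. It is Gorenstein precisely when $\dim\operatorname{Ann}C=1$, and we then call $C$ Gorenstein too. We use three standard facts [7, Chapter 21].

**(G1)** A Gorenstein algebra $R$ is the injective hull of its residue field. Thus every finite-dimensional $R$-module with one-dimensional socle embeds in $R$. Every $R$-linear map $C\to C$ is multiplication by an element of $R$, unique modulo $\operatorname{Ann}C$.

**(G2)** An Artinian Gorenstein quotient of $\mathbb C[[x,y]]$ is defined by two equations.

**(G3)** Give the variables of a polynomial ring $P$ positive weights. Let $\lambda\neq0$ be a linear form on $P$ supported on the monomials of weight $\sigma$. Then
$$R_\lambda=P/\{f:\lambda(fP)=0\}$$
is a graded Gorenstein algebra, and its pieces of weights $w$ and $\sigma-w$ are dual. Every graded Artinian Gorenstein quotient of $P$ with socle in weight $\sigma$ has this form. A monomial is nonzero in $R_\lambda$ exactly when it divides a monomial on which $\lambda$ is nonzero.

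**Lemma 1.** *For a Gorenstein pair, $A=Z(C,\delta)$ is a Gorenstein Zinbiel algebra with $A^+=C$ and $A\cdot A=C^2$.*

*Proof.* The Leibniz rule gives $x\cdot y+y\cdot x=xy$. Hence
$$(x\cdot y)\cdot z=\delta^{-1}(\delta(x)yz)=x\cdot(yz),$$
which is the Zinbiel identity. The left annihilator of $A$ is $\delta^{-1}(\operatorname{Ann}C)$, and $A\cdot A=\delta^{-1}(C^2)=C^2$. ∎

**Lemma 2.** *Let $A$ be an $n$-dimensional Gorenstein Zinbiel algebra. Put $C=A^+$ and $R=\mathbb C\oplus C$. The equation*
$$\delta(x\cdot y)=\delta(x)y\qquad(x,y\in A)\tag{1}$$
*has an invertible solution $\delta\in\operatorname{End}(A)$. Every solution is a derivation of $C$. The solutions are the maps $u\delta$ with $u\in R$, and they form a space of dimension $n$.*

*Proof.* The Zinbiel identity says that right multiplication makes $A$ an $R$-module. Its socle is the left annihilator of $A$, which is one-dimensional. By (G1), this module embeds in $R$. The image is an ideal of codimension one, so it equals $C$.

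Equation (1) says exactly that $\delta:A\to C$ is $R$-linear. We have therefore found an invertible solution, and (G1) describes all the others. Adding (1) to the same equation with $x$ and $y$ interchanged gives the Leibniz rule. ∎

The eigenvalues of $\delta$ are called the *weights* of the pair. They are nonzero, and the generalized eigenspaces grade $C$. We write $\operatorname{Der}_0C$ for the Lie algebra of derivations preserving this grading. If $\delta$ is semisimple and $a,b$ have weights $v,w$ with $ab\ne0$, then
$$a\cdot b=\frac{v}{v+w}\,ab.$$

### 1.2. Algebras with two generators

Let $(C,\delta)$ be a Gorenstein pair with $\dim C/C^2=2$. Choose homogeneous generators $x,y$ and write $R=\mathbb C[x,y]/I$. Call the pair *monomial* if $I$ is a monomial ideal for some such choice. In that case $I=(x^a,y^b)$ with $a,b\geq2$, since the socle is one-dimensional.

**Lemma 3.** *The derivation $\delta$ is semisimple. The dimension of $\operatorname{Der}_0C$ is $2$ if the pair is monomial, and $1$ otherwise.*

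*Proof.* Suppose that $\nu\in\operatorname{Der}_0C$ is nilpotent and nonzero, say $\nu(y)\ne0$. Then some monomial $x^iy^j\neq y$ is nonzero in $C$ and has the weight of $y$. If $j\geq1$, then $x^iy^{j-1}$ is a nonzero element of $C$ of weight zero, which is impossible. So this monomial is a power $x^q\ne0$, and the weights of $x,y$ are proportional to $1,q$.

If $q>1$, nilpotency forces $\nu(x)=0$ and $\nu(y)\in\mathbb Cx^q$. If $q=1$, we achieve the same by a linear change of generators. Thus $I$ is stable under $x^q\partial_y$.

On each graded piece of $\mathbb C[x,y]$, this operator is a single Jordan block whose invariant subspaces are spanned by monomials. Hence $I=(x^a,y^b)$, and $a>q$ because $x^q\neq0$. But then
$$x^q\partial_y(y^b)=bx^qy^{b-1}\notin I,$$
a contradiction.

The semisimple and nilpotent parts of an element of $\operatorname{Der}_0C$ again lie in $\operatorname{Der}_0C$. So all its elements, including $\delta$, are semisimple. It is therefore abelian and simultaneously diagonalizable. Choosing common eigenvectors as generators, we get $\operatorname{Der}_0C\subseteq\langle x\partial_x,y\partial_y\rangle$. Equality means that $I$ is monomial. Conversely, a monomial ideal is stable under both derivations. ∎

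#### Notations

A *type* for dimension $n$ is a quadruple $\tau=(p,q;r,s)$ of positive integers such that:

- $p\leq q$ are coprime, $r\leq s$, and $rs=pq(n+1)$;
- $r$ and $s$ are nonnegative integer combinations of $p$ and $q$, and neither equals $p$ or $q$;
- each of $p,q$ divides at least one of $r,s$.

Give $x,y$ the weights $p,q$. An *algebra of type $\tau$* is a quotient $\mathbb C[x,y]/(f,g)$ by a regular sequence of homogeneous polynomials of weights $r,s$.

A general pair $(f,g)$ is a regular sequence. Indeed, vanishing at a point with $xy\ne0$ imposes two conditions on $(f,g)$, and these points form a one-parameter family of orbits of the weighted scaling action. Each punctured axis is a single orbit and imposes at least one condition.

An algebra of type $\tau$ has dimension $n+1$ and Hilbert series
$$\sum_k h(k)t^k=\frac{(1-t^r)(1-t^s)}{(1-t^p)(1-t^q)}.\tag{2}$$
Its ideal lies in $(x,y)^2$, since $r,s\notin\{p,q\}$. We put
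$$e(\tau)=h(r)+h(s)-h(p)-h(q)+1.$$

### 1.3. Classification theorem

**Theorem A.** *The Gorenstein Zinbiel algebras are exactly the algebras $Z(C,\delta)$. We have $Z(C,\delta)\cong Z(C',\delta')$ if and only if some isomorphism $C\to C'$ carries $\delta$ to $u\delta'$, for a unit $u$ of $\mathbb C\oplus C'$.*

*Those of dimension $n$ with at most two generators are the following.*

| Algebra | $\mathbb C\oplus C$ | $\delta$ |
|---|---|---|
| $N_n$ | $\mathbb C[x]/(x^{n+1})$ | $x\partial_x$ |
| $M_{a,b}^\alpha$ | $\mathbb C[x,y]/(x^a,y^b)$, where $2\le a\le b$ and $ab=n+1$ | $x\partial_x+\alpha y\partial_y$, invertible on $C$ |
| $W_\tau(f,g)$ | non-monomial $\mathbb C[x,y]/(f,g)$ of type $\tau$ | $px\partial_x+qy\partial_y$ |

*In the last row $p+q\leq n+1$. The only isomorphisms between these algebras are $M_{a,a}^\alpha\cong M_{a,a}^{1/\alpha}$ and those given by weight-preserving changes of variables within one type $\tau$.*

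*Proof.* The first two assertions follow from Lemmas 1 and 2. By Lemma 1, $Z(C,\delta)$ and $C$ have the same number of generators.

If $C$ has one generator, the weights are $w,2w,\dots,nw$. Choosing an eigenvector as generator gives $N_n$. If $C$ has two generators, $\delta$ is semisimple by Lemma 3, and monomial pairs give the second row.

Suppose that the pair is not monomial. Then two different monomials of the same weight are nonzero in $C$. Neither divides the other, since zero is not a weight. Cancelling their common factor gives nonzero powers $x^i,y^j$ of equal weight. After scaling $\delta$ and ordering the generators, the weights of $x,y$ are therefore coprime positive integers $p\le q$. The elements $1,x,\dots,x^q,y,\dots,y^{p-1}$ are nonzero and have distinct weights, so $p+q\le n+1$.

By (G2), $I=(f,g)$ for a homogeneous regular sequence, of weights $r\le s$, say. All the conditions on a type are immediate except $r,s\notin\{p,q\}$. If this one failed, the inclusion $I\subseteq(x,y)^2$ would force $p=1$ and one generator to be a multiple of $x^q$. Modulo $x^q$ there is only one monomial of each weight, so $I$ would be monomial. Hence we obtain the third row.

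It remains to determine the isomorphisms. On $C/C^2$, the map $u\delta$ acts as $u(0)\delta$, where $u(0)$ is the constant term of $u$. Thus the weights on $C/C^2$, up to a common factor, are invariants of the Zinbiel algebra.

In the second row, $C$ determines $a$ and $b$. If $a<b$, the line spanned by $x$ in $C/C^2$ is the only line whose $a$-th power vanishes in $C^a/C^{a+1}$. This determines $\alpha$. If $a=b$, the invariant is $\{\alpha,1/\alpha\}$.

Finally, consider an isomorphism $\varphi$ from an algebra of the third row to another two-generated algebra of the list. We may normalize both pairs of generator weights to $(p,q)$, and then $u(0)=1$. The map $u\delta'$ preserves the filtration $C'_{\ge k}$ and acts as $k$ on its $k$-th quotient. Its $k$-eigenspace therefore lies in $C'_{\geq k}$ and projects isomorphically onto $C'_k$. Hence $\varphi$ induces a graded isomorphism $C\to C'$. In particular, $C'$ is non-monomial of the same type, and this isomorphism lifts to a weight-preserving change of variables. ∎

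## 2. The geometric classification of Gorenstein Zinbiel algebras

### 2.1. Definitions and notation

Fix an $n$-dimensional space $V$. The Zinbiel products form a closed subset $\mathfrak Z_n\subseteq\operatorname{Hom}(V\otimes V,V)$, on which $\mathrm{GL}(V)$ acts by change of basis. An algebra is *rigid* if its orbit is open. The closure of such an orbit is an irreducible component, and non-isomorphic rigid algebras give different components.

As in [4], all varieties have their reduced structure. *Smooth equivalence* is the equivalence relation on pointed varieties generated by smooth morphisms.

Let $\mathfrak G_n\subseteq\mathfrak Z_n$ be the set of Gorenstein algebras. It is open, because both spaces in the definition contain the nonzero annihilator of $A$, and their dimensions are upper semicontinuous. Let $\mathfrak Y_n$ be the variety of Gorenstein pairs on $V$.

**Remark 4.** The usual cohomological test for rigidity never applies here. Let $\eta\neq0$ be a linear form vanishing on $(A^+)^2$. Then $x\cdot y+t\eta(y)x$ is a Zinbiel product modulo $t^2$. Its right multiplications have traces $nt\eta(y)$, whereas these traces vanish on $\mathfrak Z_n$. So every $A$ has a nontrivial first-order deformation, and the scheme defined by the Zinbiel identity is nowhere reduced.

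### 2.2. Method of the description of irreducible components

**Lemma 5.** *The map $\pi:\mathfrak Y_n\to\mathfrak G_n$, $(C,\delta)\mapsto Z(C,\delta)$, is smooth and surjective, with irreducible fibres of dimension $n$. It induces a bijection on irreducible components.*

*Proof.* By Lemma 2, the linear system (1) has constant rank on $\mathfrak G_n$. Its solutions form a vector bundle of rank $n$. The invertible solutions form an open subset meeting every fibre. The morphisms
$$(A,\delta)\mapsto(A^+,\delta),\qquad (C,\delta)\mapsto(Z(C,\delta),\delta)$$
identify this open subset with $\mathfrak Y_n$. ∎

**Corollary 6.** *Every orbit in $\mathfrak G_n$ has dimension at most $n^2-n$. Every component of $\mathfrak G_n$ has dimension at least $n^2-n$.*

*Proof.* Fix a pair $(C_0,\delta_0)$. The pairs $(C,\delta)$ with $C\cong C_0$ form an irreducible set of dimension
$$(n^2-\dim\operatorname{Der}C_0)+\dim\operatorname{Der}C_0=n^2.$$
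This set is a union of fibres of $\pi$. Its image is irreducible of dimension $n^2-n$ and contains the orbit of $Z(C_0,\delta_0)$. This gives the first assertion. For the second, choose $Z(C_0,\delta_0)$ to lie on only one component. ∎

Now let $(C_0,\delta_0)$ be a pair with $\delta_0$ semisimple, and let $V=\bigoplus V_w$ be its grading. Put
$$L=\prod_w\mathrm{GL}(V_w),\qquad 
\mathfrak S=\{(C,\delta)\in\mathfrak Y_n: V_vV_w\subseteq V_{v+w},\ \delta V_w\subseteq V_w\text{ for all }v,w\}.$$
When discussing $\mathfrak S$, we take $\operatorname{Der}_0$ with respect to this fixed grading. The following lemma shows that a small deformation cannot destroy the grading.

**Lemma 7.** *There is an open subset $\mathfrak S^\circ\subseteq\mathfrak S$, containing all points of $\mathfrak S$ of the form $(C,c\delta_0)$, such that the action map*
$$\mathrm{GL}(V)\times\mathfrak S^\circ\longrightarrow\mathfrak Y_n$$
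*is smooth of relative dimension $\dim L$.*

*Proof.* Let $\mathfrak l^\circ$ be the open set of those $\varepsilon\in\operatorname{Lie}L$ that act invertibly on both
$$\bigoplus_{v\ne w}\operatorname{Hom}(V_v,V_w)
\qquad\text{and}\qquad
\bigoplus_{u\ne v+w}\operatorname{Hom}(V_v\otimes V_w,V_u).$$
It contains the nonzero multiples of $\delta_0$. By the first condition, the conjugation map $\mathrm{GL}(V)\times\mathfrak l^\circ\to\operatorname{End}V$ has surjective differential. It is therefore smooth of relative dimension $\dim L$.

Pull this map back along $\mathfrak Y_n\to\operatorname{End}V$, $(C,\delta)\mapsto\delta$. The source of the resulting smooth map is reduced, and it is the product of $\mathrm{GL}(V)$ with
$$\mathfrak S^\circ=\{(C,\varepsilon)\in\mathfrak Y_n:\varepsilon\in\mathfrak l^\circ\}.$$
The product of $C$, viewed as a tensor, is annihilated by its derivation $\varepsilon$. By the second condition, it is graded. So $\mathfrak S^\circ$ is an open subset of $\mathfrak S$. ∎

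**Corollary 8.** *Suppose that $\operatorname{Der}_0C_0=\mathbb C\delta_0$ and that the $L$-orbit of $C_0$ is open among graded Gorenstein products on $V$. Then $Z(C_0,\delta_0)$ is rigid in $\mathfrak Z_n$.*

*Proof.* A neighbourhood of $(C_0,\delta_0)$ in $\mathfrak S$ consists of pairs isomorphic to $(C_0,c\delta_0)$. These all define the same Zinbiel algebra up to isomorphism. The maps of Lemmas 5 and 7 are open, so its orbit is open. ∎

**Lemma 9.** *Give variables $z_1,\dots,z_d$ positive weights, and suppose that each variable is the only monomial of its weight. Suppose also that there are exactly $d$ monomials of weight $1$, with linearly independent exponent vectors. Let $\lambda$ equal $1$ on these monomials and $0$ on all others. Then the maximal ideal of $R_\lambda$, with its grading derivation, defines a rigid Zinbiel algebra.*

*Proof.* Each variable divides one of the $d$ monomials. It is therefore nonzero in $R_\lambda$ and spans its graded piece.

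Every nearby graded Gorenstein product is generated by the same vectors, and the $d$ monomials remain nonzero in it. By (G3), it is given by some $\lambda'$ that is nonzero on these monomials. Since the exponent matrix is nonsingular, rescaling the variables carries $\lambda'$ to $\lambda$.

A derivation of weight zero is diagonal on the variables. It multiplies the $d$ monomials by the same scalar, because they are equal and nonzero in $R_\lambda$. Nonsingularity again shows that it is a multiple of the grading derivation. Corollary 8 applies. ∎

### 2.3. The geometric classification in arbitrary dimension

**Theorem B.**

1. *The variety $\mathfrak Z_n$ has at least $n^{n/2-o(n)}$ pairwise non-isomorphic rigid algebras, and hence at least that many irreducible components.*
2. *Let $Y$ be a variety defined over $\mathbb Q$, and let $y\in Y(\mathbb C)$. Then $(Y,y)$ is smoothly equivalent to $(\mathfrak Z_n,A)$ for some $n$ and some Gorenstein algebra $A$.*
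3. *The components of $\mathfrak Z_n$ whose general algebra is Gorenstein with at most two generators are the closures of the following families. They are pairwise distinct.*

| Family | Dimension | Closure of a rigid orbit |
|---|---|---|
| $N_n$ | $n^2-n$ | yes |
| $\{M_{a,b}^\alpha\}_\alpha$, for $2\le a\le b$ and $ab=n+1$ | $n^2-n$ | no |
| $\{W_\tau(f,g)\}_{f,g}$, for each type with $e(\tau)\ge0$ | $n^2-n+e(\tau)$ | if and only if $e(\tau)=0$ |

*Proof of* (1). We attach a graph to a chain polynomial of the kind appearing in [15]. Fix $m\ge2$ and a set $E$ of two-element subsets of $\{i:2\le i\le m,\ i\text{ even}\}$. Take variables $x_0,\dots,x_m$ and $y_{jk}$ for $\{j,k\}\in E$. Put
$$\theta(x_i)=(-1/2)^i,\qquad \theta(y_{jk})=-2^{-j}-2^{-k}.$$
These numbers are distinct and lie in $[-1/2,1]$. Give each variable the weight $\frac13-\epsilon\theta$, where $\epsilon$ depends on the parity of $n$.

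- For even $n$, take $\epsilon=1/12$. The weights lie in $[1/4,3/8]$.
- For odd $n$, take $\epsilon=1/9$ and add a variable $t$ with $\theta(t)=0$. The weights lie in $[2/9,7/18]$.

In both cases each variable is the only monomial of its weight, and a monomial of weight $1$ has degree $3$ or $4$.

In degree $4$, the values of $\theta$ must sum to $4$ in the even case and to $3$ in the odd case. Every variable other than $x_0$ has $\theta\le1/4$. So the only monomial is $x_0^4$ in the even case, and $x_0^3t$ in the odd case.

In degree $3$, the values of $\theta$ must sum to zero. Write their absolute values in base $4$. A positive value has one nonzero digit, equal to $1$. A negative value has either one nonzero digit, equal to $2$, or two nonzero digits, both equal to $1$. There are three cases.

- No two nonzero values are opposite, so the only monomial involving $t$ is $t^3$.
- Two positive values and one negative value give $x_i^2x_{i-1}$ with $i$ even, or $y_{jk}x_jx_k$.
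- Two negative values sum to minus a power of $4$ only if they are the same one-digit number. Otherwise there is no carry, and at least two nonzero digits remain. This gives $x_i^2x_{i-1}$ with $i$ odd.

Thus the monomials of weight $1$ are
$$x_i^2x_{i-1}\quad(1\le i\le m),\qquad y_{jk}x_jx_k\quad(\{j,k\}\in E),$$
together with $x_0^4$ in the even case, or $t^3$ and $x_0^3t$ in the odd case. Their number equals the number $d$ of variables. Their exponent matrix is triangular with nonzero diagonal. Lemma 9 therefore gives a rigid Zinbiel algebra.

By (G3), $R_\lambda$ has one-dimensional pieces in weights $0$ and $1$, and in weights $w$ and $1-w$ for each weight $w$ of a variable. The only other pieces are spanned by $x_0^2$ in the even case, and by $x_0^2$ and by $x_0t$ in the odd case. Hence the Zinbiel algebra has dimension $2d+2$ or $2d+3$, respectively.

For large $n$, take $m=\lfloor n/\log n\rfloor$ and choose $|E|$ so that $d=\lfloor n/2\rfloor-1$. The dimension is then $n$, and $|E|=(1/2-o(1))n$. There are $K=\binom{\lfloor m/2\rfloor}{2}=n^{2-o(1)}$ possible pairs, so the number of choices of $E$ is
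$$\binom K{|E|}\ \ge\ \Big(\frac K{|E|}\Big)^{|E|}=n^{n/2-o(n)}.$$

The weights of the generators, up to a common factor, are invariants of the Zinbiel algebra. The smallest is that of $x_0$, which does not depend on $E$. These invariants therefore determine $E$, and different choices give non-isomorphic algebras. ∎

*Proof of* (2). An incidence scheme parametrizes distinct labelled points and distinct labelled lines in $\mathbb P^2$, with the first four points fixed as a projective frame. For every point and line, incidence is either required or forbidden. The theorem of Mnëv and Sturmfels, as proved by Lee and Vakil [16], says that every singularity type of finite type over $\mathbb Z$ occurs on an incidence scheme. Base change to $\mathbb C$ and passage to reduced structures preserve smooth morphisms. We may therefore assume that $Y$ is an incidence variety.

Add three general lines, release the normalization of the first four points, and choose vectors $p_i$ and linear forms $l_j$ representing the points and lines. None of these operations changes the smooth equivalence class. Both the $p_i$ and the $l_j$ now span their three-dimensional spaces. Hence the matrix $c_{ij}=l_j(p_i)$ determines them up to a free action of $\mathrm{GL}_3$.

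It thus suffices to treat a point $c^0$ of the variety $X$ of rank-three matrices whose set of zero entries is exactly a prescribed set. By construction, these matrices have no zero row or column.

Choose real numbers $\alpha_i,\beta,\gamma_j$ of absolute value less than $1/2$ which, together with $1$, are linearly independent over $\mathbb Q$. Take variables $u_i,u_i',v_j,v_j'$ of respective weights
$$1+\alpha_i,\qquad 1-\alpha_i+\beta,\qquad 1+\gamma_j,\qquad 1-\gamma_j-\beta.$$
The weight of a monomial determines its degree. The monomials of weight $4$ are exactly $u_iu_i'v_jv_j'$. For any nonzero matrix $c$, let $R_c$ be the algebra in (G3) given by
$$\lambda_c(u_iu_i'v_jv_j')=c_{ij}.$$

Its graded pieces are as follows.

- In degree one, each variable has its own weight. It is nonzero exactly when its row or column of $c$ is nonzero. The pieces in degree three are dual to these.
- The monomials $u_iu_i'$ span a piece of dimension $\operatorname{rank}c$. So do the monomials $v_jv_j'$.
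- Each of $u_iv_j$, $u_iv_j'$, $u_i'v_j$, $u_i'v_j'$ is the only monomial of its weight. It is nonzero exactly when $c_{ij}\ne0$.
- All other quadratic monomials vanish.

Consequently, $R_c$ has the same Hilbert function as $R_{c^0}$ if and only if $c\in X$.

Let $(C_0,\delta_0)$ be the maximal ideal of $R_{c^0}$ with its grading derivation, and form $\mathfrak S$. Let $\mathfrak S'\subseteq\mathfrak S$ be the open subset where the fixed vectors $u_i,u_i',v_j,v_j'$ generate $C$. Let $z\in V_4$ be the vector with $\lambda_{c^0}(z)=1$. For $(C,\delta)\in\mathfrak S'$, define $c$ by
$$u_iu_i'v_jv_j'=c_{ij}z.$$
By (G3), $\mathbb C\oplus C\cong R_c$, so $c\in X$. We claim that the resulting morphism $\mathfrak S'\to X$ is smooth.

The graded pieces of $R_c$ form vector bundles over $X$. To specify $C$ is to specify $c$ and a graded linear isomorphism from the maximal ideal of $R_c$ to $V$ that matches the generators and sends the socle element with $\lambda_c=1$ to $z$. This correspondence is regular in both directions. These isomorphisms form a bundle $B\to X$ whose fibre is a product of general linear groups.

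A derivation of weight zero is given by one scalar for each variable. The only condition is that the sum of the scalars for $u_i,u_i',v_j,v_j'$ be the same for all $(i,j)$ with $c_{ij}\ne0$. These conditions define a vector space $D$ that does not depend on $c\in X$. Thus $\mathfrak S'$ is open in $B\times D$, which proves the claim.

Lemmas 7 and 5 now give smooth equivalences
$$(X,c^0)\sim\big(\mathfrak S,(C_0,\delta_0)\big)\sim\big(\mathfrak Y_n,(C_0,\delta_0)\big)\sim\big(\mathfrak Z_n,Z(C_0,\delta_0)\big).\qquad∎$$

*Proof of* (3). Having at most two generators is an open condition. By the proof of Theorem A, the corresponding open subset of $\mathfrak Y_n$ is a finite disjoint union of sets $\mathcal N$, $\mathcal M_{a,b}$ and $\mathcal W_\tau$. Each consists of the pairs isomorphic to a listed pair of the given family, with $\delta$ multiplied by an arbitrary nonzero scalar.

We show that each nonempty set is irreducible and contains a nonempty open subset of $\mathfrak Y_n$. Their closures are then exactly the components, and Lemma 5 transfers the result to $\mathfrak Z_n$.

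The set $\mathcal N$ is irreducible, and it is open because it is the locus with one generator. Thus $N_n$ is rigid. Its orbit has dimension $n^2-n$ by Corollary 6.

The set $\mathcal M_{a,b}$ is irreducible. Form $\mathfrak S$ at a point with irrational $\alpha$. Different monomials have different weights, so any graded product generated by $x,y$ has the same monomial ideal of relations. These products form one $L$-orbit of dimension $\dim L-2$, and $\delta$ varies in a two-dimensional space. By Lemma 7, $\mathcal M_{a,b}$ contains an open subset of $\mathfrak Y_n$ of dimension $n^2$. Since $\alpha$ is an invariant up to inversion, no orbit is dense in the corresponding component of $\mathfrak Z_n$.

Finally, fix a type $\tau$ and grade $V$ so that $\dim V_k=h(k)$ for $k\geq1$. Let $\Gamma$ be the open set of graded Gorenstein products on $V$ generated by an element of weight $p$ and an element of weight $q$. By (G2) and (2), these are exactly the products of type $\tau$.

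Write $P=\mathbb C[x,y]$. The set $\Gamma$ is the image of the irreducible variety of regular sequences $(f,g)\in P_r\times P_s$ together with a graded linear isomorphism $(x,y)/(f,g)\to V$. A fibre is described by a choice of generators in $V_p\times V_q$, followed by a choice of generators in $I_r\times I_s$ for their ideal of relations $I$. Both choices range over open subsets. Therefore $\Gamma$ is irreducible and
$$\dim\Gamma=\dim L+h(r)+h(s)-h(p)-h(q)=\dim L+e(\tau)-1.$$

By Lemma 3, a monomial product has an $L$-orbit of dimension $\dim L-2$, and any other product has an orbit of dimension $\dim L-1$. There are only finitely many monomial orbits. So $e(\tau)=-1$ if all products in $\Gamma$ are monomial, and $e(\tau)\ge0$ otherwise. Hence $\mathcal W_\tau$ is nonempty exactly when $e(\tau)\ge0$.

In that case the non-monomial products form an open subset of $\Gamma$, on which $\operatorname{Der}_0=\mathbb C\delta_0$. They give an irreducible open subset of $\mathfrak S^\circ$ of dimension $\dim L+e(\tau)$. By Lemma 7, $\mathcal W_\tau$ is open and irreducible of dimension $n^2+e(\tau)$. Its image in $\mathfrak Z_n$ has dimension $n^2-n+e(\tau)$.

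If $e(\tau)=0$, a non-monomial orbit is open in $\Gamma$, and Corollary 8 gives rigidity. If $e(\tau)>0$, Corollary 6 rules out a dense orbit. ∎

**Remark 10.** For $n=5$, the types with $e(\tau)\ge0$ are $(1,1;2,3)$ and $(1,2;3,4)$, both with $e(\tau)=0$. Part (3) gives four components of dimension $20$, three of which are closures of rigid orbits. They agree with the components found in [4]: $N_5$, $M_{2,3}^\alpha$ and these two types correspond to $\mathcal Z_{40}$, $\mathcal Z_{30}^\alpha$, $\mathcal Z_{05}$ and $\mathcal Z_{38}$, respectively.
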